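# SHARP UNIFORM BOUNDS FOR SMOOTHING IN NONPARAMETRIC MIXED-EFFECT MODELS

Claude

*Autonomous unpublished manuscript*

Penalized least squares fits of mixed-effect models involve several tuning parameters, which are commonly selected by generalized cross-validation. Gu and Ma showed that the score tracks the loss along a deterministic sequence of tuning parameters. We prove finite-sample bounds that hold for all values of the tuning parameters at once, and hence for the selected ones. With $k$ tuning parameters and an oracle loss of $\sigma^2\ell/n$, the excess loss of the unbiased risk selector is at most of order $\sigma^2\{\sqrt{k\ell\log(2+\ell/k)}+k\}/n$, for every design and every regression function. No selector improves on this order for any $k\ge2$. Generalized cross-validation obeys the same bound up to an explicit trace term. It is also shown to be asymptotically optimal when the number of random effects is proportional to the sample size, and the loss that it controls for latent random effects is identified.

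**1. Introduction.** Longitudinal and clustered data are often described by the model

$$Y_i=\eta(x_i)+\mathbf z_i^T\mathbf b+\varepsilon_i,\qquad i=1,\dots,n,\tag{1.1}$$

with a smooth function $\eta$, a $p$-vector of random effects $\mathbf b\sim N(\mathbf 0,B)$, and errors $\varepsilon\sim N(\mathbf 0,\sigma^2I)$ independent of $\mathbf b$. Gu and Ma [14] fit (1.1) by minimizing

$$\sum_{i=1}^n(Y_i-\eta(x_i)-\mathbf z_i^T\mathbf b)^2+\mathbf b^T\Sigma\mathbf b+n\lambda J(\eta),\tag{1.2}$$

where $J$ is a quadratic roughness penalty. They select $(\lambda,\Sigma)$ by an unbiased risk score $U$ or by the generalized cross-validation score $V$ of Craven and Wahba [10]. Their main result is that

$$V(\lambda,\Sigma)-L(\lambda,\Sigma)-n^{-1}\varepsilon^T\varepsilon=o_p(L(\lambda,\Sigma))\tag{1.3}$$

for a squared error loss $L$, and likewise for $U$.

In (1.3) the tuning parameters are nonrandom, so the statement does not apply to the minimizer of $V$. It also requires a bound on $\Sigma$. Its conditions are verified in [14] for $p=O(\sqrt n)$ when the random effects are real, meaning part of the estimation target, and for fixed $p$ when they are latent.

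Uniform results are well developed for a single smoothing parameter. Li [17] proved the asymptotic optimality of the minimizers. Kneip [15] showed for ordered smoothers that the excess risk of the minimizer of $U$ is $O(\sqrt r+1)$, where $r$ is the oracle risk in units of $\sigma^2/n$; see also [8]. Finite unions of one-parameter families are treated by Arlot and Bach [1] and, for an aggregation procedure, by Bellec and Yang [5]. These arguments use a common eigenbasis and a total order, which the smoothers from (1.2) lack.

With several continuous parameters, the result of Xu and Huang [21] for leave-subject-out cross-validation is pointwise, like (1.3). Xie, Kou and Brown [20] and Brown, Mukherjee and Weinstein [7] obtain an additive $o(1)$ excess loss in particular hierarchical models. Barnhard [4] gives oracle inequalities over compact parameter sets, for possibly nonlinear estimators, under envelope conditions.

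This article extends the theory of Li and Kneip to $k$ tuning parameters, without commutativity, compactness or eigenvalue conditions. The excess risk is of order $\sqrt{kr\log(2+r/k)}+k$, and this order cannot be improved for $k\ge2$. The minimizer of $U$ is therefore asymptotically optimal as soon as the oracle loss is large compared with $k\sigma^2/n$. For $V$, the admissible range of $p$ grows from $O(\sqrt n)$ to $\limsup p/n<1$.

The main tool is an entropy bound that does not involve $n$. We compress the problem by a random projection and then count points on an algebraic variety. Counting separated points through the volume and degree of a complex variety is an idea of Gromov [13], and algebraic methods have been applied to other tuning problems in [3]. The compression of ridge regression to its effective dimension is known from sketching [2], as is the accompanying shift of the ridge parameter [16].

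Section 2 fixes the setting and Section 3 lists examples. The results are stated in Section 4 and proved in Section 5. Section 6 describes their limits.

**2. Penalized least squares estimation.** Expanding $\eta$ in a basis turns (1.2) into

$$\|\mathbf Y-R\mathbf c-Z\mathbf b\|^2+\mathbf b^T\Sigma\mathbf b+n\lambda\mathbf c^TQ\mathbf c,$$

where $Q\ge0$, $\Sigma>0$, and $Z$ is $n\times p$ of full column rank. The fitted values are $\hat{\mathbf Y}=\hat{\boldsymbol\eta}+Z\hat{\mathbf b}=A\mathbf Y$, with $\hat{\boldsymbol\eta}=R\hat{\mathbf c}$. Let $\tilde A$ be the smoothing matrix of the fit without random effects.

For a symmetric matrix $K\ge0$, write $A_K=K(I+K)^{-1}$. Let $P_0$ be the orthogonal projection onto $R(\ker Q)$, and put

$$\tilde K=(n\lambda)^{-1}RQ^+R^T,\qquad K=\tilde K+Z\Sigma^{-1}Z^T.$$

Ridge regression with design $X$ and unit penalty has smoothing matrix $A_{XX^T}$. Unpenalized terms arise as limits of vanishing penalties. Hence

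$$A=\lim_{s\to\infty}A_{K+sP_0},\qquad \tilde A=\lim_{s\to\infty}A_{\tilde K+sP_0}.\tag{2.1}$$

Collect all tuning parameters in $\gamma$, which ranges over a nonrandom set $\Gamma$. Our one structural assumption is the following.

*The projection $P_0$ does not depend on $\gamma$, and the matrices $K(\gamma)$, $\gamma\in\Gamma$, lie in a linear space of dimension $k\ge1$.*

The set $\Gamma$ need not be bounded or convex. If a minimum over $\Gamma$ is not attained, we adjoin the limit points of the matrices $A(\gamma)$; the proofs apply to these as well.

Write $\boldsymbol\eta=(\eta(x_1),\dots,\eta(x_n))^T$ and $\mu=\boldsymbol\eta+Z\mathbf b$. Let $P_Z$ be the projection onto the column space of $Z$, let $P_Z^\perp=I-P_Z$, and let $q$ be the largest rank of $R$ over $\Gamma$. The Euclidean and operator norms are denoted by $\|\cdot\|$, and the Frobenius norm by $\|\cdot\|_F$. The letters $C$ and $c$ stand for positive absolute constants. In asymptotic statements every object, including $k$, may depend on $n$.

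**3. Examples.** The following three models are taken from [14].

EXAMPLE 3.1 (*Growth curves*). Each of $p$ subjects has a random intercept, $\eta$ is fitted by a cubic spline in time, and $\Sigma$ is a multiple of $I$. Then $K$ is a combination of the spline kernel matrix and $ZZ^T$, so $k=2$ for every $p$. With $d$ random coefficients per subject and a common unstructured $d\times d$ block in $\Sigma$, one may take $k=1+d(d+1)/2$.

EXAMPLE 3.2 (*Growth under treatment*). In a smoothing spline ANOVA model, $\tilde K=(n\lambda)^{-1}\sum_\beta\theta_\beta Q_\beta$ for fixed kernel matrices $Q_\beta$. An average curve, treatment contrast curves and a subject effect give $k=3$.

EXAMPLE 3.3 (*Clustered observations*). Each of $p$ clusters has its own variance component, so $\Sigma$ is an arbitrary positive diagonal matrix. With one smoothing parameter, $k=p+1$.

**4. Optimality of generalized cross-validation.** With $\tau=n^{-1}\operatorname{tr}A$, the two scores are

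$$U=\frac1n\|\mathbf Y-\hat{\mathbf Y}\|^2+2\sigma^2\tau,\qquad V=\frac{n^{-1}\|\mathbf Y-\hat{\mathbf Y}\|^2}{(1-\tau)^2},$$

where $V$ is considered only for $\tau<1$. Denote their minimizers over $\Gamma$ by $\gamma_u$ and $\gamma_v$. The losses used in [14] for real and for latent random effects are

$$L_1=\frac1n\|\hat{\mathbf Y}-\mu\|^2,\qquad L_2=\frac1n\|P_Z^\perp(\hat{\boldsymbol\eta}-\boldsymbol\eta)\|^2.$$

For any loss $L_j$ we write $\ell_j=nL_j/\sigma^2$, and an asterisk denotes the infimum over $\Gamma$. For $t\ge1$ and $x\ge0$, define

$$\kappa_t(x)=k\log(2+x/k)+t,\qquad \psi_t(x)=\sqrt{x\kappa_t(x)}+\kappa_t(x).$$

THEOREM 4.1. *For every $t\ge1$, with probability at least $1-e^{-t}$,*

$$\Big|U-L_1-\frac1n\varepsilon^T\varepsilon\Big|\le\frac{C\sigma^2}{n}\,\psi_t(\ell_1)\quad\text{for all }\gamma\in\Gamma,\tag{4.1}$$

*and*

$$\ell_1(\gamma_u)\le\ell_1^*+C\psi_t(\ell_1^*).\tag{4.2}$$

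*Moreover, $E\ell_1(\gamma_u)\le E\ell_1^*+C\psi_1(E\ell_1^*)$. All three statements also hold conditionally on $\mathbf b$.*

Since $E\ell_1^*\le\inf_\gamma E\ell_1(\gamma)$, an oracle risk of at most $r\ge8k$ gives an excess risk of at most $C\sqrt{kr\log(r/k)}$. The next theorem shows that no method of selection does better, even when all parameters range freely.

THEOREM 4.2. *Let $k\ge2$ and $8k\le r\le n$. There are $n\times n$ matrices $K_0,\dots,K_{k-1}\ge0$ and a subspace $\mathcal M$ of mean vectors with the following properties. For the smoothers $A_K$ with $K=\sum_j\gamma_jK_j$ and $\gamma\in(0,\infty)^k$, one has $\inf_\gamma E_\mu\ell_1(\gamma)\le r$ for all $\mu\in\mathcal M$. Every selector $\hat\gamma=\hat\gamma(\mathbf Y)$ satisfies*

$$\sup_{\mu\in\mathcal M}\Big\{E_\mu\ell_1(\hat\gamma)-\inf_\gamma E_\mu\ell_1(\gamma)\Big\}\ge c\sqrt{kr\log(r/k)}.$$

Here $E_\mu$ refers to $\mathbf Y\sim N(\mu,\sigma^2I)$. The family is of the form (2.1), with kernel matrix $K_0$ and $k-1$ variance components. In particular, Kneip's bound $O(\sqrt r+1)$ already fails for two parameters.

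We now turn to $V$. Put $\delta(A)=(\operatorname{tr}A)^2/(n\operatorname{tr}A^2)$, with $0/0=0$, and let

$$\delta_n=\sup_\Gamma\delta(A),\qquad\tilde\delta_n=\sup_\Gamma\delta(\tilde A).$$

Condition C.3 of [14] is $\delta(A)\to0$.

THEOREM 4.3. *For every $t\ge1$, with probability at least $1-e^{-t}$,*

$$\Big|(1-\tau)^2\Big(V-\frac1n\varepsilon^T\varepsilon\Big)-L_1+\sigma^2\tau^2\Big|\le\frac{C\sigma^2}{n}\,\psi_t(\ell_1)\quad\text{for all }\gamma\in\Gamma.\tag{4.3}$$

*If $\delta_n\le1/2$, then on the same event*

$$\ell_1(\gamma_v)\le(1-\delta_n)^{-3}\ell_1^*+C\psi_t(\ell_1^*).\tag{4.4}$$

The trace ratio can be controlled through the fixed effects alone.

LEMMA 4.1. *One has $\delta_n^{1/2}\le\tilde\delta_n^{1/2}+(p/n)^{1/2}$ and $\tilde\delta_n\le q/n$. For every $\gamma$,*

$$0\le\operatorname{tr}(P_Z^\perp A)\le\min\{\operatorname{tr}\tilde A,\ \sqrt q\,\|P_Z^\perp A\|_F\}.$$

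Thus $\tilde\delta_n\to0$ for a completely unrestricted search when $q=o(n)$, as with low-rank splines. It also holds when $\operatorname{tr}\tilde A=O(\operatorname{tr}\tilde A^2)$ and $\operatorname{tr}\tilde A=o(n)$ uniformly on $\Gamma$, which is the regime of [14]. In either case $\delta_n\to0$ for all $p=o(n)$, whatever the range of $\Sigma$.

CONDITION D.1. As $n\to\infty$, $\ell_1^*/k\to\infty$ in probability.

For fixed $k$, this says that the oracle does not attain the parametric rate. The threshold $k$ is of the right order: by Theorem 4.2 with $r/k$ fixed, the relative excess risk of every selector can stay away from zero.

COROLLARY 4.1. *Under Condition D.1,*

$$\sup_\Gamma\frac{|U-L_1-n^{-1}\varepsilon^T\varepsilon|}{L_1}\to0\qquad\text{and}\qquad\frac{L_1(\gamma_u)}{L_1^*}\to1$$

*in probability. If also $\delta_n\to0$, the same holds for $V$ and $\gamma_v$. In particular, Theorems 4.1–4.4 of* [14] *remain true without their Condition C.1, the bound on $\Sigma$.*

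When each subject contributes a bounded number of observations, $p$ is proportional to $n$. The term $\sigma^2\tau^2$ in (4.3) is then of the same order as $L_1$, and $V$ need not track the loss. Its minimizer is nevertheless optimal. A related fact for the expected score in ridge regression goes back to Golub, Heath and Wahba [12].

From now on let $B>0$ and $\Sigma_0=\sigma^2B^{-1}$. Define

$$A_0=Z(Z^TZ+\Sigma_0)^{-1}Z^T,\qquad\bar\mu=\boldsymbol\eta+A_0(\mathbf Y-\boldsymbol\eta),\qquad L_0=\frac1n\|\hat{\mathbf Y}-\bar\mu\|^2.$$

The vector $\bar\mu=E[\mu\mid\mathbf Y]$ is the best predictor when $\eta$, $B$ and $\sigma^2$ are known. Thus $L_0$ omits the unavoidable error of predicting the random effects. Also $L_2=n^{-1}\|P_Z^\perp(\hat{\mathbf Y}-\bar\mu)\|^2\le L_0$.

CONDITION D.2. As $n\to\infty$, $\limsup p/n<1$ and $\ell_0^*=o_p(n)$.

LEMMA 4.2. *At $\Sigma=\Sigma_0$, one has $\hat{\mathbf Y}-\bar\mu=(I-A_0)(\hat{\boldsymbol\eta}-\boldsymbol\eta)$ and*

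$$nEL_0\le\boldsymbol\eta^T(I-\tilde A)\boldsymbol\eta+\sigma^2\operatorname{tr}\tilde A.$$

For smoothing splines the first term is at most $n\lambda J(\eta)$, and the bound does not involve $p$. For fixed $\eta$ and $\sigma^2$, the second part of Condition D.2 therefore holds if $\Gamma$ contains points $(\lambda_n,\Sigma_0)$ with $\lambda_n\to0$ and $\operatorname{tr}\tilde A=o(n)$.

THEOREM 4.4. *Assume Conditions D.1 and D.2, $\tilde\delta_n\to0$ and $p=O(\operatorname{tr}A_0)$. Then $L_1(\gamma_v)/L_1^*\to1$ in probability.*

The last assumption says that the random effects do not vanish. It holds when the eigenvalues of $Z^TZ$ and $B/\sigma^2$ are bounded away from zero, as they are for the random intercepts of Example 3.1.

For latent random effects, Condition C.4 of [14] requires $E(L_1-L_2)=o(EL_1)$. Since $E(L_1-L_2)\ge\sigma^2\operatorname{tr}A_0/n$, nonvanishing effects must then satisfy $p=o(E\ell_2)$. In the next condition $p$ enters only through a logarithm.

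CONDITION D.3. As $n\to\infty$, $\ell_0^*/\{k\log(2+p/k)\}\to\infty$ in probability.

CONDITION D.4. As $n\to\infty$, $\sup_\Gamma\{\operatorname{tr}(P_Z^\perp A)\}^2/\{n(\ell_0^*+\|P_Z^\perp A\|_F^2)\}\to0$ in probability.

Given Condition D.3, Lemma 4.1 shows that Condition D.4 holds if $q=o(n)$ or if $\sup_\Gamma\operatorname{tr}\tilde A=O(\sqrt n)$.

THEOREM 4.5. *Under Condition D.3, $L_0(\gamma_u)/L_0^*\to1$ in probability. If Conditions D.2 and D.4 also hold, then*

$$L_2(\gamma_v)\le\Big(1-\frac pn\Big)L_0(\gamma_v)+\frac pnL_2(\gamma_v)\le(1+o_p(1))L_0^*.\tag{4.5}$$

If $\Gamma$ contains the points $(\lambda,\Sigma_0)$, Lemma 4.2 bounds $L_0^*$ by the mean square error of $\hat{\boldsymbol\eta}$ computed with the true covariance and the best $\lambda$. Moreover, (4.5) shows that $\gamma_v$ is optimal for $L_2$ whenever $L_0^*/L_2^*\to1$.

As an illustration, take Example 3.1 with unrestricted tuning parameters and $p\to\infty$ subjects observed at the same $n/p\ge2$ distinct times. Then $q=n/p=o(n)$, so Condition D.4 holds, and Condition D.2 follows from Lemma 4.2 with $\lambda\to0$. The criterion (1.2) splits into within-subject and between-subject parts, so $L_2$ does not depend on $\Sigma$. At $\Sigma_0$, the vector $P_Z(\hat{\mathbf Y}-\bar\mu)$ is the projection of $(I-A_0)(\mathbf Y-\boldsymbol\eta)$ onto the constants, whose mean squared norm is at most $\sigma^2$. Hence $\ell_0^*\le\ell_2^*+O_p(1)$, and $L_2(\gamma_v)/L_2^*\to1$ as soon as $\ell_2^*/\log p\to\infty$ in probability.

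**5. Proofs.** By rescaling we take $\sigma=1$. Write $\|\cdot\|_s$ for the $L^s$ norm of a random variable, and $N(\mathcal U,\alpha)$ for the Euclidean covering number of a set $\mathcal U$ at radius $\alpha$. Let $g$ and $g'$ be independent standard normal vectors. We use five standard facts. See [6] for (G1)–(G3), [11] for (G4), and [19] for the Maurey–Pisier inequality (G5).

- **(G1)** If $f$ is 1-Lipschitz, then $\operatorname{Var}f(g)\le1$ and $\|f(g)-Ef(g)\|_s\le C\sqrt s$ for $s\ge1$.
- **(G2)** If $\mathcal U$ lies in the unit ball, then $E\sup_{u\in\mathcal U}|g^Tu|\le C+C\int_0^1\sqrt{\log N(\mathcal U,\alpha)}\,d\alpha$.
- **(G3)** For symmetric $K$, $P\{|g^TKg-\operatorname{tr}K|>2\|K\|_F\sqrt x+2\|K\|x\}\le2e^{-x}$.
- **(G4)** With probability at least $1-2e^{-x^2/2}$, all singular values of an $m\times f$ standard normal matrix, $f\le m$, lie within $\sqrt f+x$ of $\sqrt m$.
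- **(G5)** For a separable family of smooth Lipschitz functions, $E\sup_i|f_i(g)-Ef_i(g)|\le\frac\pi2E\sup_i|g'^T\nabla f_i(g)|$.

Four lemmas prepare the proofs of the theorems. The first counts separated solutions of a parametrized linear system.

LEMMA 5.1. *Let the $m\times m$ matrix $M(z)$ and the vector $w(z)\in\mathbb R^m$ be linear in $z\in\mathbb R^l$. Suppose $N$ points of the form $M(z)^{-1}w(z)$ have norms at most $\rho$ and mutual distances at least $\alpha$. Then*

$$N\le\{e(1+m/l)\}^l(1+4\rho/\alpha)^{2l}.$$

PROOF. Extend $\phi(z)=M(z)^{-1}w(z)$ to complex $z$, and let $X\subset\mathbb C^m$ be the Zariski closure of its image. It is irreducible, and its dimension $j\le l$ is the generic rank of $d\phi$. If $j=0$, then $N=1$, so assume $j\ge1$.

We first show that $\deg X\le\binom mj$. Choose a $j$-dimensional affine subspace $F\subset\mathbb C^l$ such that $\phi|_F$ is an immersion at some point. The points where $\phi|_F$ is defined and immersive form a nonempty Zariski open set $F^\circ$, and $\phi(F^\circ)$ contains a dense Zariski open subset of $X$. A generic affine subspace $H$ of dimension $m-j$ therefore meets $X$ in exactly $\deg X$ points, all in $\phi(F^\circ)$.

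Each such point $u=\phi(z)$, with $z\in F^\circ$, gives a solution of

$$M(z)u=w(z),\qquad(z,u)\in F\times H.$$

This solution is isolated, because $X\cap H$ is finite and $\phi|_F$ is injective near $z$. The system has $m$ equations, each affine in $z$ and affine in $u$. By the multihomogeneous Bézout theorem [18], such a system on $\mathbb C^j\times\mathbb C^{m-j}$ has at most $\binom mj$ isolated solutions. Thus

$$\deg X\le\binom mj\le\binom{m+l}{l}\le\{e(1+m/l)\}^l.$$

For $x\in X$ and $s>0$, Lelong's inequality and the degree bound for volumes ([9], Chapter 3) state that

$$\frac{\pi^js^{2j}}{j!}\le\operatorname{vol}_{2j}\{u\in X:\|u-x\|<s\}\le\deg X\,\frac{\pi^js^{2j}}{j!}.$$

The open balls of radius $\alpha/2$ about the $N$ points are disjoint. They lie in the ball of radius $2\rho+\alpha/2$ about any one of the points. Comparing volumes proves the lemma. □

Let $\mathcal V$ be the span of $P_0$ and the matrices $K(\gamma)$, so that $\dim\mathcal V\le k+1$. Put

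$$\mathcal K_r=\{K\in\mathcal V:K\ge0,\ \operatorname{tr}A_K^2\le r\}.$$

The next lemma replaces the ambient dimension by $r$.

LEMMA 5.2. *Let $\mathcal W\subset\mathbb R^n$ be a subspace of dimension at most $k+2$, and let*

$$\mathcal U_r=\{u:\|u\|\le1,\ (I+K)u\in\mathcal W\text{ for some }K\in\mathcal K_r\}.$$

*Then $\log N(\mathcal U_r,\alpha)\le Ck\log\{(2+r/k)/\alpha\}$ for $0<\alpha\le1$.*

PROOF. Let $u_1,\dots,u_N\in\mathcal U_r$ have mutual distances at least $\alpha$; it suffices to bound $N$. Choose $K_i\in\mathcal K_r$ with $w_i=(I+K_i)u_i\in\mathcal W$.

Set $\vartheta=\alpha/400$. Split $K_i=K_i'+K_i''$ into its spectral parts with eigenvalues above $\vartheta$ and at most $\vartheta$, and let $F_i$ be the range of $K_i'$. Since $\operatorname{tr}A_{K_i}^2\le r$,

$$\dim F_i\le4r/\vartheta^2,\qquad\|K_i''\|_F^2\le4r.$$

Let $m=\lceil C\vartheta^{-4}(1+r+\log N)\rceil$, and let $\Phi$ be an $m\times n$ matrix with independent $N(0,1/m)$ entries. For $C$ large, the following hold together with positive probability.

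(a) For all $i,j$ and all $x,y\in F_i+\operatorname{span}\{u_i,u_j,K_i''u_i\}$, one has $|x^T(\Phi^T\Phi-I)y|\le\vartheta\|x\|\|y\|$.

(b) For all $i$, the matrix $\Delta_i=\Phi K_i''\Phi^T-c_iI$, with $c_i=\operatorname{tr}K_i''/m$, has norm at most $18\vartheta$.

Indeed, (a) fails with probability less than $1/2$, by (G4) and a union bound over $N^2$ subspaces. For a fixed unit vector $v$, (G3) with $x=4m$ gives

$$|v^T\Delta_iv|\le8\sqrt{r/m}+8\vartheta\le9\vartheta$$

outside an event of probability $2e^{-4m}$. The norm of $\Delta_i$ is at most twice the maximum of $|v^T\Delta_iv|$ over a $1/4$-net of the unit sphere, and such a net can be chosen with at most $9^m$ points. So (b) fails with probability at most $2N9^me^{-4m}<1/2$.

Fix $\Phi$ satisfying (a) and (b), and define

$$M_i=(1-c_i)I+\Phi K_i\Phi^T=I+\Delta_i+\Phi K_i'\Phi^T\ge I/2.$$

We show that $M_i^{-1}\Phi w_i$ is close to $\Phi u_i$. Let $\Pi_i$ be the projection onto $F_i$. By (a), the equation $\Pi_i\Phi^T\Phi(u_i+x_i)=\Pi_iu_i$ has a solution $x_i\in F_i$ with $\|x_i\|\le\vartheta/(1-\vartheta)$. The vector $v_i=\Phi(u_i+x_i)$ satisfies $\|v_i\|\le2$ and $K_i'\Phi^Tv_i=K_i'u_i$. Therefore

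$$M_iv_i-\Phi w_i=\Phi x_i+\Delta_iv_i-\Phi K_i''u_i.$$

The three terms on the right have norms at most $2\vartheta$, $36\vartheta$ and $2\vartheta$. It follows that

$$\|M_i^{-1}\Phi w_i-\Phi u_i\|\le80\vartheta+\|\Phi x_i\|\le82\vartheta.$$

By (a) again, the points $M_i^{-1}\Phi w_i$ have norms at most $2$ and mutual distances at least $\alpha/2$.

The pairs $(M_i,\Phi w_i)$ lie in the linear space $(\Phi\mathcal V\Phi^T+\mathbb RI)\times\Phi\mathcal W$, of dimension at most $2k+4\le6k$. Apply Lemma 5.1 with $l=6k$, and write $y=k^{-1}\log N$. Since $m/k\le C\alpha^{-4}(1+r/k)(1+y)$, we obtain

$$y\le C\log\{(2+r/k)/\alpha\}+6\log(1+y).$$

As $6\log(1+y)\le y/2+C$, the lemma follows. □

LEMMA 5.3. *Fix $y,z\in\mathbb R^n$ and a matrix $T$ with $\|T\|\le1$. Put $u_K=(A_Ky-z)/\|A_Ky-z\|$, with $0/0=0$. For $s\ge1$,*

$$\Big\|\sup_{K\in\mathcal K_r}\big(|g^TTu_K|+|g^TA_Ku_K|\big)\Big\|_s\le C\sqrt{\kappa_s(r)}.$$

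PROOF. Since $(I+K)(A_Ky-z)=K(y-z)-z$, the vectors $u_K$ belong to $\mathcal U_r$ for $\mathcal W=\mathcal V(y-z)+\mathbb Rz$. Lemma 5.2 thus bounds the entropy of $\{Tu_K\}$.

For $\{A_Ku_K\}$, let $0<\alpha\le1$ and $u_K'=(I+\alpha A_K)^{-1}u_K$. Then $\{I+(1+\alpha)K\}u_K'=(I+K)u_K$ and $(1+\alpha)K\in\mathcal K_{4r}$, so $u_K'\in\mathcal U_{4r}$. The vector $(u_K-u_K')/\alpha=A_Ku_K'$ is within $\alpha$ of $A_Ku_K$. Hence

$$N(\{A_Ku_K\},3\alpha)\le N(\mathcal U_{4r},\alpha^2)^2.$$

Now apply (G2) and (G1) to both sets. □

LEMMA 5.4. *Fix vectors $\mu$ and $a$, a symmetric matrix $0\le A_*\le I$, and a matrix $T$ with $\|T\|\le1$. For $\varepsilon\sim N(\mathbf 0,I)$, put*

$$\beta=A\mu-a,\qquad D=A-A_*,\qquad d=\beta+D\varepsilon,\qquad\kappa=\kappa_t(\operatorname{tr}A^2).$$

*With probability at least $1-e^{-t}$, for all $\gamma\in\Gamma$,*

$$|\varepsilon^TT\beta|\le C\sqrt\kappa\,\|\beta\|,\tag{5.1}$$

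$$\big|\|d\|-(\|\beta\|^2+\|D\|_F^2)^{1/2}\big|\le C\sqrt\kappa,\tag{5.2}$$

$$|\varepsilon^TTd-\operatorname{tr}(TD)|\le C(\sqrt\kappa\,\|d\|+\kappa).\tag{5.3}$$

PROOF. Both sides of each inequality are continuous in $A$. By (2.1), it suffices to treat $A=A_K$ for all $K\ge0$ in $\mathcal V$.

Fix $r$ and $s\ge1$. Write $h=\sqrt{\kappa_s(r)}$ and $\rho^2=\|\beta\|^2+\|D\|_F^2$. We claim that the following suprema over $\mathcal K_r$ have $L^s$ norms at most $Ch$:

$$S_1=\sup\frac{|\varepsilon^TT\beta|}{\|\beta\|},\qquad S_2=\sup\big|\|d\|-\rho\big|,\qquad S_3=\sup\frac{|\varepsilon^TTD\varepsilon-\operatorname{tr}(TD)|}{\|D\|_F+h}.$$

For $S_1$, this is Lemma 5.3.

For $S_2$, let $f_K(\varepsilon)=(1+\|d\|^2)^{1/2}$. This function is 1-Lipschitz because $\|D\|\le1$, and $Ef_K^2=1+\rho^2$. By (G1), $\rho\le Ef_K\le\rho+1$, so that $S_2\le1+\sup|f_K-Ef_K|$. With $u_K=d/\|d\|$,

$$|g^T\nabla f_K(\varepsilon)|\le|g^TA_Ku_K|+|g^TA_*u_K|.$$

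Given $\varepsilon$, Lemma 5.3 applies with $y=\mu+\varepsilon$ and $z=a+A_*\varepsilon$. Thus (G5) gives $ES_2\le Ch$. Since $S_2$ is 1-Lipschitz in $\varepsilon$, (G1) gives $\|S_2\|_s\le Ch$.

For $S_3$, take an independent copy $\varepsilon'$ of $\varepsilon$, and set $g=(\varepsilon+\varepsilon')/\sqrt2$ and $g'=(\varepsilon-\varepsilon')/\sqrt2$. Then

$$\varepsilon^TTD\varepsilon-\varepsilon'^TTD\varepsilon'=g^TTDg'+g'^TTDg.$$

Use Jensen's inequality, and then Lemma 5.3 conditionally on $g'$, with $y=g'$ and $z=A_*g'$. This gives

$$\|S_3\|_s\le2\Big\|\sup\frac{|g^TTDg'|}{\|D\|_F+h}\Big\|_s\le Ch\Big\|\sup\frac{\|Dg'\|}{\|D\|_F+h}\Big\|_s\le Ch.$$

The last step is the bound for $S_2$ with $\mu=a=0$. The claim is proved.

By Markov's inequality, each $S_i$ exceeds $eCh$ with probability at most $e^{-s}$. Apply this with $r=2^jk$ and $s=t+j+2$ for $j=0,1,\dots$. The total exceptional probability is less than $e^{-t}$. For a given $K$, the least $j$ with $K\in\mathcal K_{2^jk}$ satisfies $\kappa_{t+j+2}(2^jk)\le C\kappa_t(\operatorname{tr}A_K^2)$. This proves (5.1) and (5.2). It also bounds the left side of (5.3) by $C\sqrt\kappa(\rho+\sqrt\kappa)$, and (5.2) lets us replace $\rho$ by $\|d\|$. □

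We record some elementary facts. For $\alpha>0$ and $a\ge1$, there are constants depending only on the subscript such that

$$\psi_t(x)\le\alpha x+C_\alpha(k+t),\quad\kappa_t(a(x+k+t))\le C_a\kappa_t(x),\quad\psi_t(a(x+k+t))\le C_a\psi_t(x).\tag{5.4}$$

For any normal vector $X$, diagonalizing the covariance gives $Ee^{-s\|X\|^2}\le(1+2sE\|X\|^2)^{-1/2}$ for $s>0$. By Markov's inequality,

$$P\{\|X\|^2<\alpha E\|X\|^2\}\le C\sqrt\alpha.\tag{5.5}$$

PROOF OF THEOREM 4.1. Condition on $\mathbf b$, and apply Lemma 5.4 with $a=\mu$, $A_*=0$ and $T=I$. Then $d=\hat{\mathbf Y}-\mu$ and $\|d\|^2=\ell_1$. From (5.2), $(\operatorname{tr}A^2)^{1/2}\le\sqrt{\ell_1}+C\sqrt\kappa$. By (5.4), this gives successively

$$\operatorname{tr}A^2\le C(\ell_1+k+t),\qquad\kappa\le C\kappa_t(\ell_1),\qquad\operatorname{tr}A^2\le\ell_1+C\psi_t(\ell_1).\tag{5.6}$$

Since $nU-\ell_1-\varepsilon^T\varepsilon=-2(\varepsilon^Td-\operatorname{tr}A)$, (4.1) follows from (5.3). Consequently

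$$\ell_1(\gamma_u)-C\psi_t(\ell_1(\gamma_u))\le\ell_1^*+C\psi_t(\ell_1^*).$$

By (5.4), first $\ell_1(\gamma_u)\le C(\ell_1^*+k+t)$, and then $\psi_t(\ell_1(\gamma_u))\le C\psi_t(\ell_1^*)$. This proves (4.2).

Let $t_0$ be the least $t\ge1$ for which (4.2) holds. Then $Et_0\le2$, and $\psi_{t_0}(x)\le\psi_1(x)+\sqrt{xt_0}+t_0$. The bound in expectation follows from the concavity of $\psi_1$ and the Cauchy–Schwarz inequality. □

PROOF OF THEOREM 4.2. We build a family that, in a limit, shrinks the data toward an adjustable point of a polygonal line. We then compare a selector with the oracle under a normal prior.

*The family.* Let $s=2\lfloor r/\{4(k-1)\}\rfloor\ge4$ and $N=(k-1)s$, so that $r/4\le N\le r/2$. All matrices and all vectors of $\mathcal M$ vanish outside the first $2N$ coordinates, and $\mathcal M$ is otherwise unrestricted. These coordinates form $k-1$ blocks $\mathbb R^s\oplus\mathbb R^s$. The two halves of a block are marked by one and two primes.

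Let $e_1,\dots,e_s$ be the standard basis of $\mathbb R^s$, and let $F$ have columns $e_1,e_2-e_1,\dots,e_s-e_{s-1}$. For a large $M$ and a small absolute constant $\alpha\in(0,1)$, put

$$G_0=F^{-T}F^{-1},\qquad G_1=F^{-T}\operatorname{diag}(0,M^2,M^3,\dots,M^s)F^{-1},\qquad w=\alpha\sqrt{2s}\,F^{-T}\mathbf 1.$$

For $x>0$,

$$v(x)=(G_0+xG_1)^{-1}w=\alpha\sqrt{2s}\Big\{e_1+\sum_{i=2}^s\frac{e_i-e_{i-1}}{1+xM^i}\Big\}.$$

At most one of the numbers $xM^i$ lies in $(M^{-1/2},M^{1/2})$. So, as $M\to\infty$, the distance from $v(x)$ to the polygonal line through the points $\alpha\sqrt{2s}\,e_i$ tends to zero, uniformly in $x$. Every point of that line has squared norm at least $\alpha^2s$. Also $v(M^{-2i})\to\alpha\sqrt{s/2}\,(e_{2i-1}+e_{2i})$ for $1\le i\le s/2$. These $s/2$ limits are orthogonal, with squared norm $\alpha^2s$.

For a large $\omega$, let $K_0$ be block diagonal with every block equal to the first matrix below. Let $K_j$ equal the second matrix on block $j$ and vanish elsewhere:

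$$\begin{pmatrix}\omega^3G_0&\omega I\\ \omega I&I\end{pmatrix},\qquad\begin{pmatrix}\omega^3G_1&0\\0&0\end{pmatrix}.$$

For large $\omega$, $K_0$ is positive definite on $\mathcal M$. Letting $\gamma_0\to\infty$ shows that $\inf_\gamma E_\mu\ell_1\le2N\le r$.

Write $h=1/(1+\gamma_0)$ and $x_j=\gamma_j/\gamma_0$. Let $u=\mathbf Y-\hat{\mathbf Y}$ and $z_j=\gamma_0\omega u_j'$. The equation $(I+K)u=\mathbf Y$ becomes

$$\hat{\mathbf Y}_j''=(1-h)\mathbf Y_j''+hz_j,\qquad\Big(G_0+x_jG_1-\frac{1-h}{\omega}I\Big)z_j=\frac{\mathbf Y_j'-u_j'}{\omega^2}-\frac{1-h}{\omega}\mathbf Y_j''.\tag{5.7}$$

Give $\mu$ the prior with independent parts $\mu_j'\sim N(\omega^2w,\omega I)$ and $\mu_j''\sim N(\mathbf 0,I)$, realized for all $\omega$ and $M$ from the same standard normal variables. As $\omega\to\infty$, $\mathbf Y_j'/\omega^2\to w$. By (5.7), $z_j-v(x_j)\to0$ along any sequence of $\gamma$ for which $u_j'$ stays bounded. For fixed $\gamma$, substituting $u_j'=z_j/(\gamma_0\omega)$ gives $z_j\to v(x_j)$ and $u_j'\to0$, also in $L^2$.

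Below we let $\omega\to\infty$ and then $M\to\infty$. Dropping the index $j$ means stacking the blocks. Put

$$a=\alpha^2N,\qquad\Delta=(k-1)\sqrt{s\log s},\qquad X=\|\mathbf Y''\|^2,\qquad W=\alpha\sqrt{2s}\sum_j\max_i|Y_{ji}''|.$$

*The oracle.* Take $h=N/(2N+a)$ and $x_j=M^{-2i}$, where $i\le s/2$ maximizes $(e_{2i-1}+e_{2i})^T\mu_j''$. This choice depends only on $\mu$ and takes finitely many values. The expected maximum of $s/2$ independent standard normal variables is at least $c\sqrt{\log s}$. Hence the upper limit of the prior mean of $\inf_\gamma E_\mu\ell_1$ is at most

$$N+(1-h)^2N+h^2(N+a)-c\alpha\Delta=\frac{3N}2+\frac a4-\frac{a^2}{4(2N+a)}-c\alpha\Delta.\tag{5.8}$$

*An arbitrary selector.* The posterior expected loss at $\gamma$ is

$$\frac{N\omega}{1+\omega}+\frac N2+\sum_j\Big\|u_j'-\frac{\mathbf Y_j'-\omega^2w}{1+\omega}\Big\|^2+\|(\tfrac12-h)\mathbf Y''+hz\|^2.$$

The vectors subtracted from the $u_j'$ tend to zero. So $u'$ is bounded along any sequence on which this expression is bounded. In the limit we may therefore suppose that each $z_j$ lies on the polygonal line, which gives $\|z\|^2\ge a$ and $|z^T\mathbf Y''|\le W$. With $y=\frac12-h$, the last term is then at least

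$$y^2X+(\tfrac12-y)^2a-2|y|W\ge\frac a4-\frac{(a+2W)^2}{4(X+a)}.$$

By Fatou's lemma, the lower limit of the smallest Bayes risk of a selector is at least

$$\frac{3N}2+\frac a4-E\frac{(a+2W)^2}{4(X+a)}.\tag{5.9}$$

*Comparison.* Since $X\sim2\chi^2_N$ and $N\ge4$,

$$E\frac1{X+a}-\frac1{2N+a}=E\frac{(X-2N)^2}{(X+a)(2N+a)^2}\le E\frac1X-\frac1{2N}\le\frac2{N^2}.$$

The ratio $W^2/X$ depends only on the direction of $\mathbf Y''$, so it is independent of $X$. Thus $E(W^2/X)=EW^2/EX\le C\alpha^2\Delta^2/N$. The Cauchy–Schwarz inequality then gives $E(aW/X)\le C\alpha^3\Delta$.

As $1\le\Delta\le N$, (5.9) exceeds (5.8) by at least $(c\alpha-C\alpha^2)\Delta$. Fix $\alpha$ small, and then take $M$ and $\omega$ large. Every selector has prior mean excess risk at least $c\Delta\ge c'\sqrt{kr\log(r/k)}$. □

PROOF OF THEOREM 4.3. Work on the event of the proof of Theorem 4.1, with $t+1$ in place of $t$. Write $S=\varepsilon^T\varepsilon$. By (G3), $|S-n|\le C(\sqrt{nt}+t)$ outside a further event of probability $e^{-t-1}$. Direct calculation gives

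$$(1-\tau)^2(nV-S)-\ell_1+n\tau^2=(nU-\ell_1-S)+(S-n)(2\tau-\tau^2).$$

Since $\tau\le1$ and $n\tau^2\le\operatorname{tr}A^2$, (5.6) bounds the last term by $C\psi_t(\ell_1)$ in absolute value. Together with (4.1), this proves (4.3).

By definition, $n\tau^2\le\delta_n\operatorname{tr}A^2$. Also $\tau\le\delta_n$, because $\operatorname{tr}A^2\le\operatorname{tr}A$. Comparing $V$ at $\gamma_v$ and at the minimizer of $\ell_1$, and using (4.3) and (5.6), we get

$$(1-\delta_n)\ell_1(\gamma_v)-C\psi_t(\ell_1(\gamma_v))\le(1-\delta_n)^{-2}\{\ell_1^*+C\psi_t(\ell_1^*)\}.$$

Now (4.4) follows from (5.4) in the same way as (4.2). □

PROOF OF LEMMA 4.1. Let $A'$ be the limit of $A$ as $\Sigma\to0$. Then $\tilde A\le A\le A'\le I$, $A'P_Z=P_Z$, and $A'-\tilde A$ has rank at most $p$. Hence

$$0\le\operatorname{tr}(P_Z^\perp A)\le\operatorname{tr}(P_Z^\perp A')=\operatorname{tr}A'-p\le\operatorname{tr}\tilde A.$$

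A matrix of rank $j$ has trace at most $\sqrt j$ times its Frobenius norm. Both $\tilde A$ and $P_Z^\perp A$ have rank at most $q$, which gives the two bounds involving $q$. Finally,

$$\operatorname{tr}A=\operatorname{tr}(P_Z^\perp A)+\operatorname{tr}(P_ZA)\le\operatorname{tr}\tilde A+(p\operatorname{tr}A^2)^{1/2},$$

and $\operatorname{tr}\tilde A^2\le\operatorname{tr}A^2$. This gives the bound on $\delta_n$. □

PROOF OF COROLLARY 4.1. For fixed $t$, Condition D.1 gives $\sup_\Gamma\psi_t(\ell_1)/\ell_1\to0$ in probability. The claims about $U$ and $V$ follow from Theorems 4.1 and 4.3, using $\tau\le\delta_n$, $n\tau^2\le\delta_n\operatorname{tr}A^2$ and (5.6).

To recover the theorems of [14], let $\Gamma$ be a single point, so that $k=1$. By (5.5), $EL_1=O_p(L_1)$. Their Condition C.2, which is $nEL_1\to\infty$, therefore implies Condition D.1. Each of their other losses $L$ satisfies $L\le L_1$, and their Conditions C.4 and C.5 state that $E(L_1-L)=o(EL_1)$. Hence $L_1-L=o_p(L_1)$, and $L$ may replace $L_1$ in (1.3). □

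PROOF OF LEMMA 4.2. The normal equation for $\mathbf b$ gives $Z\hat{\mathbf b}=A_0(\mathbf Y-\hat{\boldsymbol\eta})$, which is equivalent to the first claim.

Let $\Omega=(I-A_0)^{-1}$ be the covariance matrix of $\mathbf Y$, and put $D=A-A_0$. Then

$$E\ell_0=\|(I-A)\boldsymbol\eta\|^2+\operatorname{tr}(D\Omega D).$$

For the first term, use $(I-A)^2\le I-A\le I-\tilde A$.

For the second, write $K_s=\tilde K+sP_0$. By (2.1), $H=\Omega^{1/2}D\Omega^{1/2}$ is the limit of $A_{\Omega^{-1/2}K_s\Omega^{-1/2}}$. Since $\Omega\ge I$, the ordered eigenvalues of $\Omega^{-1/2}K_s\Omega^{-1/2}$ are at most those of $K_s$. Thus $\operatorname{tr}(D\Omega D)=\operatorname{tr}(H^2\Omega^{-1})\le\operatorname{tr}H\le\operatorname{tr}\tilde A$. □

PROOF OF THEOREMS 4.4 AND 4.5. All orders in probability below are uniform over $\Gamma$. Put

$$d=\hat{\mathbf Y}-\bar\mu,\qquad\bar\varepsilon=\mathbf Y-\bar\mu,\qquad\zeta=\bar\mu-\mu,\qquad D=A-A_0.$$

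Then $\varepsilon=\bar\varepsilon+\zeta$, where $\bar\varepsilon\sim N(\mathbf 0,I-A_0)$, and $\zeta\sim N(\mathbf 0,A_0)$ is independent of $\mathbf Y$. Also $P_Z^\perp\zeta=\mathbf 0$ and $P_Z^\perp D=P_Z^\perp A$. Write $\kappa=\kappa_1(\operatorname{tr}A^2)$ and $\rho=\sqrt{\kappa\ell_0}+\kappa$.

Given $\mathbf Y$, apply (5.1) with $(\mathbf Y,\bar\mu,A_0^{1/2})$ in place of $(\mu,a,T)$. This gives $\zeta^Td=O_p(\rho)$. Given $\mathbf b$, apply Lemma 5.4 with $a=\boldsymbol\eta+A_0Z\mathbf b$ and $A_*=A_0$, once for $T=I$ and once for $T=P_Z^\perp$. Together these yield

$$\bar\varepsilon^Td=\operatorname{tr}D+O_p(\rho),\qquad\bar\varepsilon^TP_Z^\perp d=\operatorname{tr}(P_Z^\perp A)+O_p(\rho),\tag{5.10}$$

$$\|D\|_F\le\sqrt{\ell_0}+O_p(\sqrt\kappa),\qquad\ell_1=\ell_0+\|\zeta\|^2+O_p(\rho).\tag{5.11}$$

*The error terms.* Let $w=\|\zeta\|^2$ for Theorem 4.4 and $w=0$ for Theorem 4.5, and set $\Lambda=\ell_0+w$. We show that $\kappa=o_p(\Lambda)$ in both cases, so that $\rho=o_p(\Lambda)$.

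For Theorem 4.4, (5.6) and Condition D.1 give $\kappa=o_p(\ell_1)$. Then (5.11) gives

$$\ell_1=(1+o_p(1))\Lambda.\tag{5.12}$$

For Theorem 4.5, note that $\operatorname{tr}A^2\le2p+2\|D\|_F^2$. By (5.11) and (5.4), $\operatorname{tr}A^2=O_p(p+\ell_0+k)$. Hence $\kappa=O_p(\kappa_1(p)+\kappa_1(\ell_0))$, which is $o_p(\ell_0)$ by Condition D.3.

The first claim of Theorem 4.5 now follows from (5.10), since

$$nU=\|\bar\varepsilon-d\|^2+2\operatorname{tr}A=\|\bar\varepsilon\|^2+2\operatorname{tr}A_0+\ell_0+O_p(\rho).$$

For the remaining claims we also need

$$\rho+\operatorname{tr}(P_Z^\perp A)=o_p(\sqrt{n\Lambda}).\tag{5.13}$$

By Condition D.2, $\inf_\Gamma\Lambda=O_p(n)$. As $k\le C\kappa=o_p(\Lambda)$, it follows that $k=o(n)$. So $\kappa\le\kappa_1(n)=o(n)$, which handles $\rho$. For Theorem 4.4, the trace is at most $(\tilde\delta_nn\operatorname{tr}A^2)^{1/2}$ by Lemma 4.1, and $\operatorname{tr}A^2=O_p(\Lambda)$ by (5.6) and (5.12). For Theorem 4.5, use Condition D.4 and $\|P_Z^\perp A\|_F^2\le\|D\|_F^2=O_p(\ell_0)$.

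*The score $V$.* Let $\nu=n-\operatorname{tr}A_0\ge n-p$ and $\tau_0=\operatorname{tr}D/\nu$. Then $\operatorname{tr}(I-A)=\nu(1-\tau_0)$, so $\gamma_v$ minimizes

$$\bar V=\frac{\|\bar\varepsilon-d\|^2}{(1-\tau_0)^2}-\|\bar\varepsilon\|^2.$$

We have $\tau_0=O(1)$, $\tau_0=O(\|D\|_F/\sqrt n)$ and $\|\bar\varepsilon\|^2=\nu+O_p(\sqrt n)$. By (5.10) and (5.11),

$$(1-\tau_0)^2\bar V=\ell_0-\nu\tau_0^2+(\|\bar\varepsilon\|^2-\nu)(2\tau_0-\tau_0^2)+O_p(\rho)=\ell_0-\nu\tau_0^2+o_p(\Lambda).$$

Subtracting the two relations in (5.10) and using (5.13), we get

$$\nu\tau_0=\bar\varepsilon^TP_Zd+o_p(\sqrt{n\Lambda}).$$

Here $\|P_Zd\|^2=\ell_0-\ell_2$, and

$$\frac{\|P_Z\bar\varepsilon\|^2}{\nu}=\frac{p-\operatorname{tr}A_0}{n-\operatorname{tr}A_0}+o_p(1)\le\frac pn+o_p(1).$$

By the Cauchy–Schwarz inequality, $\nu\tau_0^2\le(p/n)(\ell_0-\ell_2)+o_p(\Lambda)$. Therefore

$$\Big(1-\frac pn\Big)\ell_0+\frac pn\ell_2-o_p(\Lambda)\le(1-\tau_0)^2\bar V\le\ell_0+o_p(\Lambda).\tag{5.14}$$

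*The minimizer.* By (5.11), $\tau_0=o_p(1)$ at any point where $\ell_0=o_p(n)$. Evaluating (5.14) at the minimizer of $\ell_0$ thus gives

$$\bar V(\gamma_v)\le\ell_0^*+o_p(\ell_0^*+w).$$

Since $\tau_0$ is bounded and $\limsup p/n<1$, the left side of (5.14) then gives $\ell_0(\gamma_v)=O_p(\ell_0^*)+o_p(w)=o_p(n)$. Hence $\tau_0(\gamma_v)=o_p(1)$ as well. A second use of (5.14) yields

$$\Big(1-\frac pn\Big)\ell_0(\gamma_v)+\frac pn\ell_2(\gamma_v)\le\ell_0^*+o_p(\ell_0^*+w).\tag{5.15}$$

With $w=0$, this proves (4.5).

With $w=\|\zeta\|^2$, (5.15) gives

$$\ell_0(\gamma_v)\le\ell_0^*+\frac{p\,\ell_0^*}{n-p}+o_p(\ell_0^*+w).$$

The middle term is $o_p(p)$ by Condition D.2, and $p=O(\operatorname{tr}A_0)=O_p(w)$ by (5.5). Thus $\Lambda(\gamma_v)\le(1+o_p(1))\inf_\Gamma\Lambda$. Theorem 4.4 follows from (5.12). □

**6. Discussion.** For the score $U$, Theorems 4.1 and 4.2 determine the worst-case cost of tuning $k\ge2$ parameters up to an absolute constant. For $V$, some condition on traces is unavoidable, as Li's counterexample [17] shows already for $k=1$.

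With two parameters, the search must also be kept away from interpolation. Take $\mu=\mathbf 0$ and $K=\gamma_1\operatorname{diag}(M^j)+\gamma_2\operatorname{diag}(M^{-j})$. At $\gamma=(M^{-i-1/2},M^{i-1/2})$, the score $V$ tends to $nY_i^2$ as $M\to\infty$. If $M$ grows fast enough with $n$, then $\min V=O_p(1/n)$. Since $V\ge n^{-1}\|\mathbf Y-\hat{\mathbf Y}\|^2$, the selected fit has $L_1\to\sigma^2$ in probability, although $L_1^*=0$.

Several limits remain. The proofs use normal errors. Tuning parameters that enter $K$ nonlinearly, such as the rate of the exponential spline in [14], are covered only on a finite grid, at the price of adding the logarithm of the grid size to $t$. Finally, the benchmark for latent random effects in Theorem 4.5 is $L_0^*$. Optimality relative to $L_2^*$ is obtained only when the two are asymptotically equal.
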